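\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
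\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Phase transitions of rational maps without neutral cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit cubic rational maps without neutral cycles that have a first order phase transition for a polynomial potential.
At the transition the equilibrium state is not unique, and beyond it the pressure is constant.
We also show that a dense subset of the boundary of the Mandelbrot set consists of maps with only repelling cycles that have such a transition for a $C^\infty$ potential.
This settles, for rational maps, a question of Li and Rivera-Letelier on phase transitions in the absence of neutral cycles.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns phase transitions of a complex rational map~$f$, acting on its Julia set~$J(f)$, for potentials that are at least H\"older continuous.
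If such a potential~$\varphi$ and its pressure $P(f,\varphi)$ satisfy
$$ \sup_{J(f)} \varphi < P(f, \varphi), $$
then there is a unique equilibrium state, by the work of Denker, Przytycki, and Urba\'nski~\cite{DU91,Prz90,DPU96}.
Moreover, no phase transition occurs at~$\varphi$, see~\cite{SUZ15} and~\cite[\S2]{LR14}.
It is enough that the inequality hold for some Birkhoff average of~$\varphi$, in which case~$\varphi$ is called \emph{hyperbolic}.

For many maps, every H\"older continuous potential is hyperbolic.
Inoquio-Renteria and Rivera-Letelier~\cite{IR12} proved this when all invariant measures on~$J(f)$ have positive Lyapunov exponent.
Li and Rivera-Letelier~\cite{LR14} proved it, for real and complex maps, under weak growth conditions on the derivatives along critical orbits.
They asked which phase transitions a smooth one-dimensional map can have for H\"older continuous potentials~\cite[\S1.1]{LR14}.
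Neutral periodic points were known to cause them, and the case they left open is that of a map with no neutral periodic point.

Here we show that transitions do occur for rational maps without neutral cycles.
They can be of first order, and the potential can be real analytic.
The role of the neutral cycle is played by an invariant subset of the Julia set that nearby orbits leave more slowly than at any polynomial rate.
The definitions are in~\S\ref{ss:freezing} and~\S\ref{ss:sticky}, and the results are in~\S\ref{ss:results}.

\subsection{Freezing}
\label{ss:freezing}
All rational maps have degree at least~$2$, and $\dist$ is the spherical distance on~$\CC$.
For a continuous function $\varphi : J(f) \to \R$, the \emph{pressure} is
$$ P(f, \varphi) := \sup_\nu \left( h_\nu(f) + \int \varphi \, d\nu \right), $$
where~$\nu$ runs over the invariant Borel probability measures on~$J(f)$ and $h_\nu(f)$ is the entropy.
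The measures attaining the supremum are the \emph{equilibrium states}.

\begin{defi}
\label{d:freezing}
Let $\psi : J(f) \to [0, +\infty)$ be continuous, and put $P(\beta) := P(f, -\beta\psi)$.
We say that~$\psi$ has a \emph{first order freezing transition for~$f$} if there is~$\beta_*$ in $(0, +\infty)$ with the following properties.
\begin{enumerate}
\item[1.]
For~$\beta$ in $[0, \beta_*)$ we have $P(\beta) > 0$.
The potential $-\beta\psi$ has a unique equilibrium state, and its entropy is positive.
\item[2.]
For $\beta > \beta_*$ we have $P(\beta) = 0$.
The equilibrium states of $-\beta\psi$ are the invariant probability measures supported on $\psi^{-1}(0)$, and their entropy is zero.
\item[3.]
The left derivative of~$P$ at~$\beta_*$ is strictly negative.
The potential $-\beta_*\psi$ has an ergodic equilibrium state of positive entropy and one of zero entropy.
\end{enumerate}
\end{defi}

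In this situation~$P$ is not differentiable at~$\beta_*$, and $-\beta\psi$ is not hyperbolic for any $\beta \ge \beta_*$.

\subsection{Sticky sets}
\label{ss:sticky}
Given a nonempty compact set~$K$, an open set~$V$, and an integer $n \ge 0$, put
$$ \delta_n(f, K, V) := \inf \left\{ \dist(z, K) : f^j(z) \notin V \text{ for some } j \in \{0, \ldots, n\} \right\}. $$

\begin{defi}
A nonempty compact set~$K$ with $f(K) \subset K$ is \emph{sticky for~$f$} if it has an open neighborhood~$V$ on which~$f$ is injective, and such that for each integer $m \ge 1$ we have
$$ \delta_n(f, K, V) \ge n^{-1/m} \quad \text{for all sufficiently large } n. $$
\end{defi}

The term is borrowed from Hamiltonian dynamics.
A closed invariant disk in a Siegel disk is sticky, but we need sticky sets inside the Julia set.

\subsection{Statement of results}
\label{ss:results}
Denote the unit circle by~$\T$.
The following is our main result.

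\begin{theoalph}
\label{t:cubic}
For every real number $a > 3$ there is a real number~$t$ such that the map
$$ f_t(z) := e^{2\pi i t} z^2 \frac{z - a}{1 - az} $$
has the following properties.
Every periodic point other than the superattracting fixed points~$0$ and~$\infty$ is repelling, and the function
$$ \psi(z) := \left( |z|^2 - 1 \right)^2 $$
has a first order freezing transition for~$f_t$.
Such~$t$ can be found in each open interval on which the rotation number of $f_t|_\T$ is not constant.
\end{theoalph}

In these examples~$\T$ is contained in the Julia set, and $f_t|_\T$ is smoothly conjugate to an irrational rotation.
So for $\beta > \beta_*$ the unique equilibrium state is a measure with a smooth density on~$\T$.

The phenomenon also occurs for polynomials.

\begin{theoalph}
\label{t:quadratic}
There is a dense set of parameters~$c$ in the boundary of the Mandelbrot set for which all cycles of $z^2 + c$ in~$\C$ are repelling, and some~$C^\infty$ function $\psi : \C \to [0, +\infty)$ has a first order freezing transition for $z^2 + c$.
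\end{theoalph}

Both theorems are obtained by constructing sticky sets and applying the following criterion.

\begin{theoalph}
\label{t:sticky}
Let~$f$ be a rational map and let~$K$ be a sticky set contained in~$J(f)$.
\begin{enumerate}
\item[1.]
Let $\psi : J(f) \to [0, +\infty)$ be H\"older continuous and vanish on~$K$.
If there are $b_0, s > 0$ such that $\psi \ge b_0 \dist(\cdot, K)^s$, then~$\psi$ has a first order freezing transition for~$f$.
\item[2.]
There is a~$C^\infty$ function $\CC \to [0, +\infty)$ with zero set~$K$ that has a first order freezing transition for~$f$.
\end{enumerate}
\end{theoalph}

The criterion also applies to every Cremer cycle, that is, to every irrationally neutral cycle in the Julia set.

\begin{coro}
\label{c:cremer}
Let~$O$ be a Cremer cycle of a rational map~$f$.
Then the product of the squares of the chordal distances to the points of~$O$ has a first order freezing transition for~$f$.
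\end{coro}

By Theorems~\ref{t:cubic} and~\ref{t:quadratic}, the growth conditions in~\cite{LR14} cannot be replaced by the absence of neutral cycles, however smooth the potential.
To our knowledge, the transitions found earlier for H\"older continuous potentials of smooth transitive one-dimensional maps all rely on a neutral periodic point.
See~\cite{Lop93,Sar01} and the recent papers~\cite{BF23,CR25,CM26,HT26}.
The transitions in~\cite{ABR26} come from a failure of chain transitivity, which cannot happen on a Julia set.
Those in~\cite{MS03,CR13} need no neutral cycle, but they concern the potential $-t \log |Df|$, which is unbounded in those examples.

The mechanism behind Theorem~\ref{t:sticky} goes back to Hofbauer's potentials on the full shift~\cite{Hof77}, see also~\cite{BL13,CKQ25}.
Those potentials are not H\"older continuous, and the arguments use the symbolic structure.
Here stickiness allows the potential to be smooth, and a uniform Harnack inequality takes the place of the symbolic structure.
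Parameters~$t$ for which $f_t|_\T$ is smoothly but not analytically linearizable were found by Avila~\cite[\S2.2]{Avi03}, who credits Buff with the application to Herman rings.
We follow Avila's semicontinuity argument, which builds on work of Buff and Ch\'eritat, see~\cite{ABC04}.
The polynomials in Theorem~\ref{t:quadratic} come from cascades of satellite bifurcations of the kind introduced by Douady and Hubbard, see~\cite{Sor00}.

\begin{rema}
We do not treat interval maps.
In particular, we do not address the problem about real Fibonacci maps that is also posed in~\cite[\S1.1]{LR14}.
\end{rema}

\subsection{Organization}
Theorem~\ref{t:sticky} is proved in~\S\ref{s:freezing}.
We construct sticky circles in~\S\ref{s:circles}, and sticky limits of neutral cycles in~\S\ref{s:cycles}.
The remaining results are deduced in~\S\ref{s:proofs}.
Appendix~\ref{s:arnold} contains the version of Arnold's theorem used in~\S\ref{s:circles}.
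Standard facts of complex dynamics that we use without reference can be found in~\cite{Mil06}.

\section{Slow escape and freezing}
\label{s:freezing}
In this section~$f$ is a rational map of degree~$d$, and $J := J(f)$.
Preimages are counted with multiplicity, and $S_n\psi := \psi + \cdots + \psi \circ f^{n-1}$.
We derive Theorem~\ref{t:sticky} from the following proposition.

\begin{prop}
\label{p:criterion}
Let $\psi : J \to [0, +\infty)$ be a H\"older continuous function whose zero set~$K$ is nonempty and satisfies $f(K) \subset K$.
Suppose there are $b > 0$ and an open subset~$V$ of~$\CC$ on which~$f$ is injective, such that for all~$z$ in~$J$ and $n \ge 0$,
\begin{equation}
\label{e:cost}
f^n(z) \notin V \quad \text{implies} \quad \psi(z) \ge \frac{b}{\sqrt{n + 1}}.
\end{equation}
Then~$\psi$ has a first order freezing transition for~$f$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:sticky} assuming Proposition~\ref{p:criterion}]
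Let~$V$ be as in the definition of stickiness, and put $\delta_n := \delta_n(f, K, V)$.
This sequence is positive and nonincreasing.

\partn{1}
Taking $m \ge 2s$, we find $b_1 > 0$ such that $\delta_n^s \ge b_1 / \sqrt{n + 1}$ for all $n \ge 0$.
So~\eqref{e:cost} holds with $b = b_0 b_1$.

\partn{2}
For $i \ge 0$ put $r_i := \min \{ \delta_{4^i}, 1/(i + 1) \}$.
Mollifying an indicator function, we obtain a smooth function $\chi_i : \CC \to [0, 1]$ that vanishes on~$K$, equals~$1$ where $\dist(\cdot, K) \ge r_i$, and satisfies $\| \chi_i \|_{C^k} \le C_k r_i^{-k}$ with~$C_k$ independent of~$i$.
Stickiness with $m = 4k$ gives $r_i^{-k} \le 2^{i/2}$ for large~$i$.
So $\psi := \sum_{i \ge 0} 2^{-i} \chi_i$ is of class~$C^\infty$.
Its zero set is~$K$, because $r_i \to 0$.

If $f^n(z) \notin V$, let~$i$ be the least integer with $4^i \ge n + 1$.
Then $\chi_i(z) = 1$ and $2^i < 2\sqrt{n + 1}$.
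Thus~\eqref{e:cost} holds with $b = 1/2$.
\end{proof}

For the rest of the section, fix $\psi$, $K$, $V$, and~$b$ as in the proposition.
The set $Y := J \setminus V$ is compact, and it is nonempty because~$f$ is not injective on~$J$.
Applying~\eqref{e:cost} to each of $z, \ldots, f^{n-1}(z)$ shows that
\begin{equation}
\label{e:total cost}
f^n(z) \in Y \quad \text{implies} \quad S_n\psi(z) \ge \frac{bn}{\sqrt{n + 1}} \ge \frac{b}{2} \sqrt{n}.
\end{equation}
The function $P(\beta) := P(f, -\beta\psi)$ is convex, continuous, and nonincreasing, and $P(0) = \log d$.
It is nonnegative, since~$K$ carries an invariant probability measure.

\subsection{Vanishing of the pressure}
We use the following result.

\begin{theo}[\cite{DU91,Prz90}]
\label{t:known}
Let $\varphi : J \to \R$ be H\"older continuous with $\sup \varphi < P(f, \varphi)$, and put
$$ \cL\chi(x) := \sum_{z \in f^{-1}(x)} \exp(\varphi(z) - P(f, \varphi)) \chi(z). $$
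Then there are a Borel probability measure~$\mu$ on~$J$ and a continuous function $u : J \to (0, +\infty)$ such that $\cL u = u$ and $\int \cL\chi \, d\mu = \int \chi \, d\mu$ for every bounded Borel function~$\chi$.
Moreover, $u\mu$ is the unique equilibrium state of~$\varphi$.
\end{theo}

The theorem applies to $\varphi = -\beta\psi$ whenever $\beta \ge 0$ and $P(\beta) > 0$.
For such~$\beta$, let~$\mu$ and~$u$ be as above, and put
$$ \nu_\beta := u\mu, \quad M := \max_Y u, \quad w_n(z) := \exp(-\beta S_n\psi(z) - nP(\beta)). $$
Then for all~$x$ in~$J$ and $n \ge 0$,
\begin{equation}
\label{e:eigenfunction}
u(x) = \sum_{z \in f^{-n}(x)} w_n(z) u(z).
\end{equation}
For $\beta > 0$ and $n \ge 0$ put
$$ \eps_n(\beta) := d \sum_{j > n} \exp \left( -b\beta\sqrt{j}/2 \right). $$

\begin{lemm}
\label{l:weights}
Let $\beta > 0$ satisfy $P(\beta) > 0$.
For every $n \ge 0$ and every~$z$ in $f^{-n}(Y)$, we have $w_n(z) u(z) \le \eps_n(\beta) M$.
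\end{lemm}
\begin{proof}
Each point has at most one preimage in~$V$, and such a preimage is simple.
Put $z_0 := z$, and let~$z_{k+1}$ be the preimage of~$z_k$ in~$V$ for as long as it exists.
Apply~\eqref{e:eigenfunction} with $n = 1$ at $z_0, z_1, \ldots$ in turn.
If the sequence is infinite, the remainder $w_k(z_k) u(z_k) \le e^{-kP(\beta)} \max_J u$ tends to~$0$.
So in all cases
$$ u(z) = \sum_{k \ge 0} \ \sum_{y \in f^{-1}(z_k) \cap Y} w_{k+1}(y) u(y). $$
Each inner sum has at most~$d$ terms.
For each of them $u(y) \le M$ and $f^{n+k+1}(y) \in Y$, so~\eqref{e:total cost} gives
$$ w_n(z) w_{k+1}(y) = w_{n+k+1}(y) \le \exp \left( -b\beta\sqrt{n + k + 1}/2 \right). $$
Summing over~$y$ and~$k$ proves the lemma.
\end{proof}

Apply the lemma with $n = 0$ at a point of~$Y$ where $u = M$.
It shows that $P(\beta) > 0$ implies $\eps_0(\beta) \ge 1$.
Since $\eps_0(\beta) \to 0$ as $\beta \to +\infty$, there is~$\beta_*$ in $(0, +\infty)$ such that
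\begin{equation}
\label{e:freezing point}
P > 0 \text{ on } [0, \beta_*) \quad \text{and} \quad P = 0 \text{ on } [\beta_*, +\infty).
\end{equation}
From now on put $\eps_n := \eps_n(\beta_*/2)$.
This sequence decays faster than every power of~$n$, and it bounds $\eps_n(\beta)$ for $\beta \ge \beta_*/2$.

\subsection{A uniform Harnack inequality}
The usual distortion estimates for~$u$ depend on the gap between the pressure and the supremum of the potential.
This gap closes as~$\beta$ tends to~$\beta_*$, and we use Lemma~\ref{l:weights} instead.
The division of pull-backs into good and bad ones is as in~\cite{Lju83,Prz90}.

\begin{lemm}
\label{l:harnack}
There is $C_* > 0$ such that for every~$\beta$ in $[\beta_*/2, \beta_*)$ we have $M \le C_* \min_J u$.
\end{lemm}
\begin{proof}
In part~1 we make some choices that do not depend on~$\beta$.
In part~2 we show that good pull-backs carry half of~$M$, in part~3 we bound their diameters, and in part~4 we conclude.

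\partn{1}
No critical point in~$J$ is periodic, so an orbit in~$J$ meets each critical point at most once.
Hence the local degrees of all the iterates of~$f$ at points of~$J$ are bounded by some integer~$D$.
Let $\alpha \in (0, 1]$ be a H\"older exponent of~$\psi$, put $\tau := 4/\alpha$, and normalize the spherical area so that $\area(\CC) = 1$.
Choose $n_0 \ge 1$ such that
\begin{equation}
\label{e:tail}
\sum_{n > n_0} dD (2d - 2 + n^\tau) \eps_n \le \frac{1}{2}.
\end{equation}
Each point of~$J$ is the center of a round disk~$B$ so small that every component of $f^{-n_0}(B)$ is a topological disk, mapped onto~$B$ with degree at most~$D$.
Let~$B'$ be the concentric disk of half the radius.
Fix finitely many pairs $(B', B)$ such that the disks~$B'$ cover~$J$.
Fix also~$n_1$ such that $f^{n_1}(B' \cap J) = J$ for each of them.
The constants~$C_1$ and~$C_2$ below depend only on~$f$, $\psi$, and these choices.

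\partn{2}
Given~$\beta$, let~$x_0$ in~$Y$ satisfy $u(x_0) = M$, and take a pair with $x_0 \in B'$.
Let~$\cG_{n_0}$ be the collection of components of $f^{-n_0}(B)$.
For $n > n_0$, consider the components of the preimages by~$f$ of the elements of~$\cG_{n-1}$.
Put such a component in~$\cG_n$ if it contains no critical point of~$f$ and has area at most~$n^{-\tau}$, and in~$\cB_n$ otherwise.

By induction, each element of~$\cG_n$ is a topological disk that~$f^{n - n_0}$ maps univalently onto an element of~$\cG_{n_0}$.
The elements of~$\cB_n$ are pairwise disjoint, so there are at most $2d - 2 + n^\tau$ of them.
Each contains at most~$dD$ points of $f^{-n}(x_0)$.
By~\eqref{e:eigenfunction} and induction on $N \ge n_0$,
$$ M = \sum_{W \in \cG_N} \ \sum_{z \in f^{-N}(x_0) \cap W} w_N(z) u(z)
+ \sum_{n = n_0 + 1}^{N} \ \sum_{W \in \cB_n} \ \sum_{z \in f^{-n}(x_0) \cap W} w_n(z) u(z). $$
By Lemma~\ref{l:weights} and~\eqref{e:tail}, the second sum is at most~$M/2$.
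Therefore
\begin{equation}
\label{e:good half}
\sum_{W \in \cG_N} \ \sum_{z \in f^{-N}(x_0) \cap W} w_N(z) u(z) \ge \frac{M}{2}.
\end{equation}

\partn{3}
We recall Dufresnoy's inequality~\cite[Theorem~6.1]{Hay64}.
If~$g$ is meromorphic on the unit disk~$\D$ and its image has normalized area $A < 1$, counted with multiplicity, then
$$ \left( \frac{|g'(0)|}{1 + |g(0)|^2} \right)^2 \le \frac{A}{1 - A}. $$
Let $n > n_0$ and $W \in \cG_n$, so that $\area(W) \le 1/2$, and put $W_0 := f^{n - n_0}(W)$.
By the inequality, the inverse branch $W_0 \to W$ is Lipschitz from the hyperbolic metric of~$W_0$ to the spherical metric, with a constant that is a universal multiple of $\sqrt{\area(W)}$.
The set $W_0 \cap f^{-n_0}(B')$ is relatively compact in~$W_0$, and there are finitely many possibilities for it.
Thus
\begin{equation}
\label{e:diameter}
\diam \left( W \cap f^{-n}(B') \right) \le C_1 n^{-\tau/2} = C_1 n^{-2/\alpha}.
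\end{equation}

\partn{4}
Let $y \in B' \cap J$ and $W \in \cG_N$.
The set~$W$ contains equally many points of $f^{-N}(x_0)$ and of $f^{-N}(y)$.
Let~$z$ be any of the former and~$z'$ any of the latter.
Applying~\eqref{e:diameter} to the successive images of~$W$, we obtain
$$ |S_N\psi(z) - S_N\psi(z')| \le n_0 \max_J \psi + |\psi|_\alpha C_1^\alpha \sum_{n > n_0} n^{-2} =: C_2, $$
where $|\psi|_\alpha$ is the H\"older constant of~$\psi$.
Since~$u$ is positive and uniformly continuous, \eqref{e:diameter} also gives $u(z') \ge u(z)/2$ once~$N$ is large.
How large~$N$ must be depends on~$\beta$, but the resulting bound does not: by~\eqref{e:eigenfunction} and~\eqref{e:good half},
$$ u(y) \ge \exp(-\beta_* C_2) M/4. $$
Every~$x$ in~$J$ has a preimage~$y$ by~$f^{n_1}$ in $B' \cap J$.
Using $P(\beta) \le \log d$, we get
$$ u(x) \ge w_{n_1}(y) u(y) \ge d^{-n_1} \exp \left( -n_1 \beta_* \max_J \psi - \beta_* C_2 \right) M/4. \qedhere $$
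\end{proof}

\subsection{Proof of Proposition~\ref{p:criterion}}
Let~$\beta_*$ be as in~\eqref{e:freezing point}.
We check the three properties in Definition~\ref{d:freezing}.

\partn{1}
For~$\beta$ in $[0, \beta_*)$, uniqueness is given by Theorem~\ref{t:known}.
Moreover $h_{\nu_\beta}(f) = P(\beta) + \beta \int \psi \, d\nu_\beta > 0$.

\partn{2}
An invariant probability measure supported on~$K$ has entropy at most $P(\beta_*) = 0$.
So it is an equilibrium state for every $\beta \ge \beta_*$.
Conversely, if~$\nu$ is an equilibrium state for some $\beta > \beta_*$, then
$$ 0 = P(\beta_*) \ge h_\nu(f) - \beta_* \int \psi \, d\nu = (\beta - \beta_*) \int \psi \, d\nu. $$
Hence~$\nu$ is supported on~$K$.

\partn{3}
Let $\beta \in [\beta_*/2, \beta_*)$.
For $n \ge 0$, let~$V_n$ be the set of~$z$ in~$J$ such that $f^j(z) \in V$ for all $j < n$, and put $E_n := V_n \cap f^{-n}(Y)$.
Each point has at most one preimage by~$f^n$ in~$V_n$, counted with multiplicity.
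So $\mu(V_n) = \int \cL^n \mathbf{1}_{V_n} \, d\mu \le e^{-nP(\beta)}$, and the sets~$E_n$ cover almost all of~$J$.
By Lemmas~\ref{l:weights} and~\ref{l:harnack},
$$ \nu_\beta(E_n) = \int_Y \sum_{z \in f^{-n}(x) \cap E_n} w_n(z) u(z) \, d\mu(x) \le \eps_n M \mu(Y) \le C_* \eps_n \nu_\beta(Y). $$
Summing over~$n$ gives $1 \le C_* \nu_\beta(Y) \sum_{n \ge 0} \eps_n$.
Since $\psi \ge b$ on~$Y$, there is $\eta > 0$, independent of~$\beta$, such that $\int \psi \, d\nu_\beta \ge \eta$.

Let~$\nu_*$ be a weak* accumulation point of~$\nu_\beta$ as~$\beta$ increases to~$\beta_*$.
The entropy of a rational map is upper semicontinuous as a function of the measure~\cite{Lju83}.
So~$\nu_*$ is an equilibrium state of $-\beta_*\psi$, and $\int \psi \, d\nu_* \ge \eta$.
For $\beta < \beta_*$ it follows that
$$ P(\beta) \ge h_{\nu_*}(f) - \beta \int \psi \, d\nu_* \ge \eta (\beta_* - \beta). $$
Thus the left derivative of~$P$ at~$\beta_*$ is at most~$-\eta$.

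Almost every ergodic component of~$\nu_*$ is an equilibrium state, so there is one, say~$\nu$, that is an equilibrium state with $\int \psi \, d\nu > 0$.
Its entropy is $\beta_* \int \psi \, d\nu > 0$.
By part~2, any ergodic measure on~$K$ is an equilibrium state of zero entropy.
\qed

\section{Sticky circles}
\label{s:circles}
Fix $a > 3$, and let~$f_t$ be as in Theorem~\ref{t:cubic}.
This map has degree~$3$ and preserves~$\T$.
Its restriction to~$\T$ has degree~$1$, and its angular derivative is at least $2 - \frac{a + 1}{a - 1} > 0$.
So it is an analytic diffeomorphism of~$\T$.
In the coordinate $z = e^{2\pi i \zeta}$, choose lifts of the form $F_t = F_0 + t$.
Their rotation number~$\theta(t)$ is continuous and nondecreasing in~$t$.

The goal of this section is the following.

\begin{prop}
\label{p:circle}
Every open interval on which~$\theta$ is not constant contains a parameter~$t$ such that:
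\begin{enumerate}
\item[1.]
All periodic points of~$f_t$ other than~$0$ and~$\infty$ are repelling;
\item[2.]
$f_t|_\T$ is $C^\infty$ conjugate to an irrational rotation;
\item[3.]
$\T$ is contained in $J(f_t)$ and is sticky for~$f_t$.
\end{enumerate}
\end{prop}

We use the following elementary fact several times, and call it the \emph{doubling estimate}.
Suppose that $0 \le I_0 \le \rho$, and that $I_{j+1} \le (1 + \gamma) I_j$ for as long as $I_j \le 2\rho$.
Then $I_j \le 2\rho$ for all $j \le \gamma^{-1} \log 2$.

\begin{lemm}
\label{l:smooth is sticky}
If $f_t|_\T$ is $C^\infty$ conjugate to a rotation, then~$\T$ is sticky for~$f_t$.
\end{lemm}
\begin{proof}
The map~$f_t$ is injective on~$\T$ and has no critical point there.
So it is injective on a neighborhood~$V$ of~$\T$.
The lift $F := F_t$ extends holomorphically to a strip around~$\R$.
Let~$k$ be a smooth increasing diffeomorphism of~$\R$ such that $k(x + 1) = k(x) + 1$ and $k \circ F = k + \theta(t)$.
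Given $m \ge 1$, put
$$ \widehat{k}(x + iy) := \sum_{j = 0}^m k^{(j)}(x) \frac{(iy)^j}{j!}
\quad \text{and} \quad
\Delta := \widehat{k} \circ F - \widehat{k} - \theta(t). $$
Then $\overline{\partial} \widehat{k} = O(|y|^m)$.
Since~$F$ is holomorphic and real on~$\R$, we also have $\overline{\partial} \Delta = O(|y|^m)$.
So on~$\R$ we have $\partial_y^{j+1} \Delta = i \partial_x \partial_y^j \Delta$ for $j < m$.
As~$\Delta$ vanishes on~$\R$, induction gives $\partial_y^j \Delta = 0$ on~$\R$ for $j \le m$.
The function~$\Delta$ is smooth and periodic, so $\Delta = O(|y|^{m+1})$ uniformly in~$x$.

The function $I := |\im \widehat{k}|$ is periodic and equals $k'(x)|y| + O(|y|^3)$.
So near~$\R$ it is comparable to~$|y|$, and it satisfies $I \circ F \le I + C I^{m+1}$.
By the doubling estimate, an orbit that starts with $I \le \rho$, for small~$\rho$, satisfies $I \le 2\rho$ during a time proportional to~$\rho^{-m}$.
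Hence $\delta_n(f_t, \T, V)$ is at least a constant multiple of $n^{-1/m}$.
Since~$m$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The width of the Herman ring}
Put $S_\sigma := \{ |\im \zeta| < \sigma \}$, and let~$A_\sigma$ be its image under $\zeta \mapsto e^{2\pi i \zeta}$.
A \emph{linearization of~$f_t$ of width~$\sigma$} is an injective holomorphic map $h : A_\sigma \to \C \setminus \{0\}$ that fixes~$1$, restricts to an orientation preserving diffeomorphism of~$\T$, and satisfies
$$ f_t(h(z)) = h \left( e^{2\pi i \theta(t)} z \right). $$
Let $\wid(t)$ be the supremum of the possible widths, and put $\wid(t) := 0$ if there is no linearization.

Suppose $\wid(t) > 0$.
Then~$\theta(t)$ is irrational, since no iterate of~$f_t$ is the identity.
So a linearization is determined by its values on the orbit of~$1$, and there is a unique one~$h_t$ of width $\wid(t)$.
Denote its lift fixing~$0$ by~$\widetilde{h}_t$.
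The image of~$h_t$ avoids the basins of~$0$ and~$\infty$.
Since~$|f_t|$ does not depend on~$t$, this image lies in a compact subset of $\C \setminus \{0\}$ that is independent of~$t$.
In particular, $\wid(t)$ is finite.

The Fatou component containing~$\T$ is then a rotation domain that contains neither~$0$ nor~$\infty$.
So it is a Herman ring.
Shishikura's inequality~\cite[Corollary~2]{Shi87} implies that for a rational map of degree~$d$,
\begin{equation}
\label{e:shishikura}
\# \{ \text{nonrepelling cycles} \} + 2 \cdot \# \{ \text{cycles of Herman rings} \} \le 2d - 2.
\end{equation}
Thus, when $\wid(t) > 0$, the only nonrepelling periodic points of~$f_t$ are~$0$ and~$\infty$.

\begin{lemm}
\label{l:upper}
If $t_n \to t$ and $\wid(t_n) \ge \sigma > 0$, then $\wid(t) \ge \sigma$, and $h_{t_n} \to h_t$ locally uniformly on~$A_\sigma$.
\end{lemm}
\begin{proof}
The maps~$h_{t_n}$ are uniformly bounded away from~$0$ and~$\infty$.
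A limit of a subsequence maps~$\T$ to itself with degree~$1$, so it is injective by Hurwitz's theorem.
It is therefore a linearization of~$f_t$, and it coincides with~$h_t$ on~$A_\sigma$.
\end{proof}

For the next lemma, Avila~\cite{Avi03} uses theorems of Risler and Geyer.
We give a proof that needs only Arnold's local theorem; compare with~\cite{ABC20}.

\begin{lemm}
\label{l:intermediate}
If $0 < \sigma' < \wid(t)$, then there are parameters~$t'$ arbitrarily close to~$t$ such that $\wid(t') = \sigma'$.
\end{lemm}
\begin{proof}
In part~1 we find $t' > t$ arbitrarily close to~$t$ with $\wid(t') \ge \sigma'$.
In part~2 we obtain equality.

\partn{1}
Put $\theta := \theta(t)$, and fix~$\sigma$ in $(\sigma', \wid(t))$.
For small $s \ge 0$, the map
$$ G_s(\zeta) := \widetilde{h}_t^{-1} \left( \widetilde{h}_t(\zeta + \theta) + s \right) $$
is defined on~$S_\sigma$ and is a lift of $h_t^{-1} \circ f_{t+s} \circ h_t$.
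Its rotation number is $\theta(t + s)$.
There is $L \ge 1$ such that
$$ |G_s(\zeta) - \zeta - \theta| \le Ls \text{ on } S_\sigma
\quad \text{and} \quad
G_s(x) \ge x + \theta + s/L \text{ on } \R. $$
In particular,
\begin{equation}
\label{e:twist}
\theta(t + s) \ge \theta + s/L.
\end{equation}

Let~$\eps_*$ be given by Lemma~\ref{l:arnold} for~$\sigma$ and~$\sigma'$, and put $R := (L^2 + 1)/\eps_*$.
We claim that for each small $r > 0$ there is~$\theta'$ in $(\theta, \theta + r)$ such that $|\theta' - p/q| \ge Rr/q^3$ for all integers~$p$ and $q \ge 1$.
Only fractions with $|p/q - \theta| \le (R + 1) r$ matter.
There are at most~$2q$ of them with denominator~$q$.
Since~$\theta$ is irrational, their least denominator~$Q(r)$ tends to infinity as $r \to 0$.
So the excluded set has length at most $4Rr \sum_{q \ge Q(r)} q^{-2}$.
This is less than~$r$ for small~$r$, which proves the claim.

By~\eqref{e:twist} there is~$s$ in $(0, Lr]$ such that $\theta(t + s) = \theta'$.
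On~$S_\sigma$ we have
$$ |G_s(\zeta) - \zeta - \theta'| \le (L^2 + 1) r = \eps_* R r. $$
So Lemma~\ref{l:arnold} applies to~$G_s$ with $\gamma = Rr$, and gives a conjugacy $H : S_{\sigma'} \to S_\sigma$.
After precomposing with a real translation, $\widetilde{h}_t \circ H$ induces a linearization of~$f_{t+s}$ of width~$\sigma'$.

\partn{2}
By~\eqref{e:twist} there is $t'' > t$ arbitrarily close to~$t$ such that $\theta(t'')$ is rational, so that $\wid(t'') = 0$.
By Lemma~\ref{l:upper} there is a largest~$t'$ in $[t, t'']$ with $\wid(t') \ge \sigma'$, and $t' < t''$.
If $\wid(t') > \sigma'$, then part~1 applied at~$t'$ contradicts maximality.
\end{proof}

\subsection{Proof of Proposition~\ref{p:circle}}
The given interval contains a parameter~$t_0$ such that $\theta(t_0)$ is Diophantine.
An analytic circle diffeomorphism with Diophantine rotation number is analytically conjugate to a rotation~\cite{Her79,Yoc84}.
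So $\wid(t_0) > 0$.
Put $\sigma_n := 2^{-n} \wid(t_0)$ and $\kappa := \min_\R \widetilde{h}_{t_0}' > 0$.
Let~$T_0$ be a compact neighborhood of~$t_0$ in the given interval.

For $n \ge 1$ we choose a parameter~$t_n$ and a compact interval $T_n \subset T_{n-1}$, of length at most~$2^{-n}$ and with~$t_n$ in its interior, such that:
\begin{enumerate}
\item[(a)]
$\wid(t_n) = \sigma_n$ and $\| \widetilde{h}_{t_n} - \widetilde{h}_{t_{n-1}} \|_{C^n(\R)} \le 2^{-n-1} \kappa$;
\item[(b)]
For every~$t$ in~$T_n$ we have $\wid(t) < 2\sigma_n$, and all periodic points of~$f_t$ of period at most~$n$, other than~$0$ and~$\infty$, are repelling.
\end{enumerate}
By Lemma~\ref{l:intermediate}, parameters of width~$\sigma_n$ accumulate at~$t_{n-1}$.
By Lemma~\ref{l:upper}, their linearizations converge to~$h_{t_{n-1}}$ on a neighborhood of~$\T$.
So we can choose~$t_n$ in the interior of~$T_{n-1}$ satisfying~(a).
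The conditions in~(b) hold at $t = t_n$ by~\eqref{e:shishikura}.
They are open in~$t$, the first of them by Lemma~\ref{l:upper}.
So we can choose~$T_n$.

Let~$t$ be the point common to all the~$T_n$.
By~(b), property~1 holds and $\wid(t) = 0$.
By~(a), the maps~$\widetilde{h}_{t_n}$ converge in~$C^\infty$ to a map whose derivative is at least~$\kappa/2$.
This map conjugates the translation by~$\theta(t)$ to~$F_t$.
The number~$\theta(t)$ is irrational, since no iterate of~$f_t$ is the identity.
This proves property~2, and~$\T$ is sticky by Lemma~\ref{l:smooth is sticky}.

Suppose that~$\T$ is not contained in $J(f_t)$.
Since $f_t|_\T$ is minimal, $\T$ then lies in an invariant Fatou component.
Orbits in~$\T$ do not converge, so this component is a rotation domain.
In its linearizing coordinate~$\T$ is a round circle, because it is the closure of an orbit.
This gives $\wid(t) > 0$, a contradiction.
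\qed

\section{Neutral cycles and their limits}
\label{s:cycles}
Put $p_c(z) := z^2 + c$.
The goal of this section is the following.

\begin{prop}
\label{p:cascade}
There is a dense set of parameters~$c$ in the boundary of the Mandelbrot set such that all cycles of~$p_c$ in~$\C$ are repelling and $J(p_c)$ contains a sticky set.
\end{prop}

The sticky set is a limit of neutral cycles, each of which bifurcates from the previous one.
We need escape estimates that are uniform through these bifurcations.

\subsection{Escape from a neutral point}
The first lemma is the classical normal form argument.
The point is that its constant does not depend on~$\eps$.

\begin{lemm}
\label{l:normal form}
For each integer $m \ge 1$ and each $\kappa > 0$ there is $\iota \in (0, 1)$ with the following property.
Let $\eps \in (0, 1]$, and let $G : \D \to \C$ be a holomorphic map fixing~$0$.
Suppose that $\lambda := G'(0)$ has modulus~$1$, and that
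$$ \sup_{z \in \D} |G(z) - \lambda z| \le \eps
\quad \text{and} \quad
|\lambda^j - 1| \ge \kappa \eps \text{ for } 1 \le j < m. $$
Then for $0 < |z| \le \iota$, the iterates $G^n(z)$ stay in~$\D$ for all $n \le \iota |z|^{-m}$.
\end{lemm}
\begin{proof}
All constants below depend only on~$m$ and~$\kappa$.
We look for a polynomial $h(z) = z + h_2 z^2 + \cdots + h_m z^m$ such that $h \circ G - \lambda h = O(z^{m+1})$.
Put $h_1 := 1$, and let~$g_{i,j}$ be the coefficient of~$z^j$ in the power $(G(z))^i$.
The conditions on~$h$ are
$$ (\lambda - \lambda^j) h_j = \sum_{i < j} h_i g_{i,j} \quad \text{for } 2 \le j \le m. $$
Cauchy's estimate for $(G(z))^i - (\lambda z)^i$ gives $|g_{i,j}| \le C\eps$ for $i < j \le m$.
Since $|\lambda - \lambda^j| \ge \kappa\eps$, the coefficients~$h_j$ exist and are bounded by a constant.

By the Schwarz lemma, $|h(G(z)) - \lambda h(z)| \le C|z|^{m+1}$ and $|G(z)| \le 2|z|$ on~$\D$.
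On a disk of definite size, the function $I := |h|$ lies between $|z|/2$ and~$2|z|$ and satisfies $I \circ G \le I + C I^{m+1}$.
The doubling estimate finishes the proof.
\end{proof}

\begin{coro}
\label{c:neutral}
Let~$O$ be a neutral cycle of a rational map~$f$, and let~$V$ be an open neighborhood of~$O$.
If the multiplier~$\lambda$ of~$O$ satisfies $\lambda^j \ne 1$ for $1 \le j < m$, then $\inf_{n \ge 1} n^{1/m} \delta_n(f, O, V) > 0$.
\end{coro}
\begin{proof}
Around each point of~$O$ take a small disk whose images during one period stay in~$V$.
Rescale it to~$\D$, and apply the lemma with $\eps = 1$ to the return map.
\end{proof}

\subsection{Escape through a satellite bifurcation}
For the rest of the section we use the Euclidean distance, which does not change the notion of sticky subset of~$\C$.
For a given open subset~$V$ of~$\C$, write $\delta_n(c, K) := \delta_n(p_c, K, V)$.
The inequality $\delta_n(c, K) > \rho$ means that $p_c^0, \ldots, p_c^n$ map the closed $\rho$-neighborhood of~$K$ into~$V$.
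So it is an open condition on $(c, K)$, when compact sets are given the Hausdorff distance.

\begin{lemm}
\label{l:satellite}
Let $m \ge 1$, and let $O \subset V$ be a cycle of~$p_{c_0}$ of period~$k$.
Suppose its multiplier is a root of unity of order $q \ge 2m + 1$.
Then there is $N \ge 1$ such that for every large integer~$\ell$ there are a parameter~$c(\ell)$ and a cycle~$O(\ell)$ of~$p_{c(\ell)}$, of period~$kq$ and multiplier $e^{2\pi i/\ell}$, satisfying
$$ \delta_n(c(\ell), O(\ell)) > n^{-1/m} \quad \text{for all } n \ge N. $$
Moreover, $(c(\ell), O(\ell)) \to (c_0, O)$ as $\ell \to +\infty$.
\end{lemm}
\begin{proof}
In part~1 we recall the local form of the bifurcation, and in part~2 we prove the estimate.

\partn{1}
The multiplier of~$O$ is not~$1$.
So a point of~$O$ and its multiplier~$\lambda(c)$ continue holomorphically to~$c$ near~$c_0$.
The function~$\lambda(c)$ is not constant.
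Indeed, the existence of a fixed point of~$p_c^k$ with a given multiplier is an algebraic condition on~$c$, and all cycles are repelling when~$|c|$ is large.

Remove the terms of degrees $2, \ldots, q$, which are nonresonant, by a polynomial change of coordinate depending holomorphically on~$c$.
In the new coordinate~$\xi$, the map~$p_c^k$ is $g_c(\xi) = \lambda(c)\xi + O(\xi^{q+1})$.
With $\omega(c) := \lambda(c)^q - 1$, its $q$-th iterate has the form
\begin{equation}
\label{e:bifurcation}
G_c(\xi) = \xi \left( 1 + \omega(c) + b(c)\xi^q + O(\xi^{q+1}) \right).
\end{equation}
We have $b(c_0) \ne 0$.
Otherwise there would be two cycles of attracting petals, and each would attract a critical point of~$p_{c_0}$ in~$\C$.
Fix a small disk $U := \{ |\xi| < r_0 \}$ on which~\eqref{e:bifurcation} holds, and whose first~$kq$ images by~$p_c$, as well as~$U$ itself, lie in~$V$ for all~$c$ near~$c_0$.

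For $c \ne c_0$ near~$c_0$, the map~$G_c$ has~$q$ nonzero fixed points near~$0$, counted with multiplicity.
They satisfy $b(c_0)\xi^q = -\omega(c)(1 + o(1))$ as $c \to c_0$.
At these points $g_c^j(\xi) = \lambda(c_0)^j \xi (1 + o(1))$ for $j \le q$.
So they are distinct and form one cycle of~$g_c$.
By~\eqref{e:bifurcation}, the multiplier of this cycle is
$$ \Lambda(c) = 1 - q\omega(c)(1 + o(1)). $$
Thus~$\Lambda$ extends to a nonconstant holomorphic function with $\Lambda(c_0) = 1$.
By the open mapping theorem there are parameters $c(\ell) \to c_0$ such that $\Lambda(c(\ell)) = e^{2\pi i/\ell}$.
Let~$O(\ell)$ be the corresponding cycle of~$p_{c(\ell)}$.

\partn{2}
Fix a large~$\ell$, and put $G := G_{c(\ell)}$, $\Lambda := e^{2\pi i/\ell}$, and $r := |\omega(c(\ell))|^{1/q}$.
The constants $C, C_1, C_2$ below do not depend on~$\ell$ or~$n$.
By part~1 we have $r^q \le |\Lambda - 1| \le Cr^q$, and each point~$\xi_0$ of the new cycle of~$g_{c(\ell)}$ satisfies $|\xi_0| \le Cr$.

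Put $\rho := n^{-1/m}$, and suppose $\dist(z, O(\ell)) \le \rho$.
If~$n$ is large, then in fewer than~$k$ steps, and without leaving~$V$, the orbit of~$z$ reaches a point~$\xi$ of~$U$ with $|\xi - \xi_0| \le C\rho$ for one such~$\xi_0$.
It is enough to show that $G^j(\xi) \in U$ for all $j \le \rho^{-m}$, provided~$\rho$ is smaller than a constant independent of~$\ell$.
There are two cases.

Suppose first that $r^2 \le \rho$.
Then $|\xi| \le C_1\sqrt{\rho}$.
On the disk of radius $2C_1\sqrt{\rho}$ around~$0$, formula~\eqref{e:bifurcation} shows that~$G$ multiplies the modulus by at most $1 + C\rho^{q/2}$.
By the doubling estimate, the orbit of~$\xi$ stays in this disk during a time $\rho^{-q/2}/C$.
Since $q \ge 2m + 1$, this time exceeds~$\rho^{-m}$ for small~$\rho$.

Suppose now that $\rho < r^2$.
For~$\zeta$ in~$\D$ put
$$ \widehat{G}(\zeta) := \frac{G(\xi_0 + r\zeta) - \xi_0}{r}. $$
By~\eqref{e:bifurcation}, on the disk $\xi_0 + r\D \subset U$ the map~$G$ moves points by at most~$Cr^{q+1}$.
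So $|\widehat{G}(\zeta) - \Lambda\zeta| \le C_2 r^q$ on~$\D$.
On the other hand,
$$ |\Lambda^j - 1| \ge |\Lambda - 1| \ge r^q \quad \text{for } 1 \le j < \ell. $$
Thus for large~$\ell$, Lemma~\ref{l:normal form} applies to~$\widehat{G}$ with $\eps = C_2 r^q$, $\kappa = 1/C_2$, and $2m + 1$ in place of~$m$.
The point~$\xi$ corresponds to a point~$\zeta$ with $|\zeta| \le C\rho/r \le C\sqrt{\rho}$.
So its orbit stays in $\xi_0 + r\D$ during a time $\rho^{-m - 1/2}/C$.
This again exceeds~$\rho^{-m}$ for small~$\rho$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:cascade}}
Let~$\Omega$ be an open set that meets the boundary of the Mandelbrot set.
Boundaries of hyperbolic components are dense in that boundary, and along each of them the multiplier runs over the unit circle~\cite{DH84}.
So there are $c_1 \in \Omega$ and a cycle~$O_1$ of~$p_{c_1}$ whose multiplier is a root of unity of order at least~$3$.
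The sets~$O_1$ and~$-O_1$ are disjoint.
Fix an open neighborhood~$V$ of~$O_1$ that is disjoint from~$-V$.
Then every~$p_c$ is injective on~$V$.

We construct parameters~$c_m$, cycles~$O_m$ of~$p_{c_m}$ with strictly increasing periods~$k_m$, and integers $N_1 < N_2 < \cdots$.
The multiplier of~$O_m$ will be a root of unity of order at least $2m + 1$, and we will have
\begin{equation}
\label{e:induction}
\delta_n(c_m, O_m) > n^{-1/j} \quad \text{for all } j \in \{1, \ldots, m\} \text{ and } n \ge N_j.
\end{equation}
For $m = 1$, Corollary~\ref{c:neutral} with exponent~$2$ provides~$N_1$.

Suppose stage~$m$ is complete.
By~\eqref{e:shishikura}, the cycle~$O_m$ is the only nonrepelling cycle of~$p_{c_m}$ in~$\C$.
So we can choose a closed neighborhood~$\cN_m$ of $(c_m, O_m)$ of diameter at most~$2^{-m}$, contained in~$\cN_{m-1}$ if $m \ge 2$, such that each $(c, K)$ in~$\cN_m$ satisfies:
\begin{enumerate}
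\item[(a)]
$c \in \Omega$, and all cycles of~$p_c$ in~$\C$ of period less than~$k_m$ are repelling;
\item[(b)]
$\delta_n(c, K) > n^{-1/j}$ whenever $j \le m$ and $N_j \le n \le N_m$.
\end{enumerate}
Apply Lemma~\ref{l:satellite} to $(c_m, O_m)$ and~$m$, and let~$N$ be the integer it gives.
Take $\ell \ge 2m + 3$ so large that $(c_{m+1}, O_{m+1}) := (c(\ell), O(\ell))$ lies in the interior of~$\cN_m$ and satisfies the finitely many inequalities in~\eqref{e:induction} with $n < N$.
This is possible because~$N$ does not depend on~$\ell$.
By the lemma, the pair also satisfies those with $n \ge N$.
Finally, Corollary~\ref{c:neutral} with exponent $m + 2$ provides $N_{m+1} > N_m$ such that $\delta_n(c_{m+1}, O_{m+1}) > n^{-1/(m+1)}$ for all $n \ge N_{m+1}$.
This completes stage $m + 1$.

The pairs $(c_m, O_m)$ converge to a pair $(c, K)$ that belongs to every~$\cN_m$, and $p_c(K) = K$.
The parameter~$c$ is in~$\Omega$.
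It is in the boundary of the Mandelbrot set, as a limit of parabolic parameters.
By~(a) all cycles of~$p_c$ in~$\C$ are repelling, and by~(b) the set~$K$ is sticky.
By Sullivan's theorem and the classification of periodic Fatou components, the filled Julia set of~$p_c$ equals~$J(p_c)$.
Orbits in~$K$ are bounded, so $K \subset J(p_c)$.
\qed

\section{Proofs of Theorems~\ref{t:cubic} and~\ref{t:quadratic} and of Corollary~\ref{c:cremer}}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
Since $\theta(t + 1) = \theta(t) + 1$, there are intervals on which~$\theta$ is not constant.
In any of them, let~$t$ be given by Proposition~\ref{p:circle}.
The set $J(f_t)$ is a compact subset of~$\C$, so~$\psi$ is Lipschitz on it.
Moreover, $\psi$ vanishes on~$\T$ and satisfies $\psi(z) \ge (|z| - 1)^2$.
So part~1 of Theorem~\ref{t:sticky} applies with $K = \T$ and $s = 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quadratic}]
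Combine Proposition~\ref{p:cascade} with part~2 of Theorem~\ref{t:sticky}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cremer}]
The map~$f$ permutes the points of~$O$, and none of them is critical.
So~$f$ is injective on a neighborhood of~$O$.
Corollary~\ref{c:neutral} applies for every~$m$, so~$O$ is sticky.
The function in the statement is smooth and comparable to $\dist(\cdot, O)^2$.
So part~1 of Theorem~\ref{t:sticky} applies.
\end{proof}

\appendix
\section{Arnold's theorem and the Diophantine constant}
\label{s:arnold}
In Lemma~\ref{l:intermediate} we need the smallness condition in Arnold's theorem~\cite{Arn61} to be linear in the Diophantine constant.
This is well known.
We include the usual Newton iteration so that the dependence can be checked.

\begin{lemm}
\label{l:arnold}
For all $0 < \sigma' < \sigma$ there is $\eps_* > 0$ with the following property.
Let $\gamma \in (0, 1]$ and $\theta \in \R$ satisfy $|q\theta - p| \ge \gamma q^{-2}$ for all integers~$p$ and $q \ge 1$.
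Let $G(\zeta) = \zeta + \theta + \eta(\zeta)$, where~$\eta$ is holomorphic and $1$-periodic on~$S_\sigma$ and $|\eta| \le \eps_*\gamma$.
Suppose that $G|_\R$ is the lift of a circle diffeomorphism and has rotation number~$\theta$.
Then there is an injective holomorphic map $H : S_{\sigma'} \to S_\sigma$ that is real on~$\R$ and satisfies
$$ H(\zeta + 1) = H(\zeta) + 1 \quad \text{and} \quad G(H(\zeta)) = H(\zeta + \theta). $$
\end{lemm}
\begin{proof}
Increasing~$\sigma'$ if necessary, assume $\sigma - \sigma' \le 1$.

\partn{1} \emph{One step.}
Suppose $|\eta| \le \eps\gamma$ on~$S_s$, and let $0 < \delta < \min \{1, s/2\}$.
Denote the mean of~$\eta$ by~$\overline{\eta}$, and solve
$$ v(\zeta + \theta) - v(\zeta) = \eta(\zeta) - \overline{\eta} $$
by Fourier series, with~$v$ of mean zero.
Since $|e^{2\pi i k\theta} - 1| \ge 4\gamma k^{-2}$, the $k$-th coefficient of~$v$ is at most $\eps k^2 e^{-2\pi |k| s}$ in modulus.
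So there is a universal constant $C_0 \ge 1$ such that, with $\kappa := C_0\eps\delta^{-4}$, we have
$$ |v| \le \kappa\delta \quad \text{and} \quad |v'| \le \kappa \quad \text{on } S_{s - \delta}. $$
Suppose $\kappa \le 1/4$, and put $\Phi(\zeta) := \zeta + v(\zeta)$.
For~$\zeta$ in $S_{s - 2\delta}$, the equation $\Phi(\zeta + \theta + x) = G(\Phi(\zeta))$ reads
$$ x = \overline{\eta} + \left[ \eta(\zeta + v(\zeta)) - \eta(\zeta) \right] - \left[ v(\zeta + \theta + x) - v(\zeta + \theta) \right]. $$
By Cauchy's estimate, the first bracket is at most $\kappa\eps\gamma$ in modulus.
On the disk $|x| \le 2\eps\gamma$, which is contained in the disk $|x| \le \delta$, the second bracket is $\kappa$-Lipschitz in~$x$ and vanishes at $x = 0$.
So the right-hand side is a contraction of the former disk.
Its fixed point~$\eta_1(\zeta)$ is holomorphic, periodic, and real on~$\R$, and it satisfies $|\eta_1 - \overline{\eta}| \le 3\kappa\eps\gamma$.

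On~$\R$, the map $G_1(\zeta) := \zeta + \theta + \eta_1(\zeta)$ is conjugate to~$G$ by~$\Phi$.
So its rotation number is~$\theta$, and~$\eta_1$ has a real zero.
Therefore
$$ |\eta_1| \le 6\kappa\eps\gamma = \left( 6C_0\eps^2\delta^{-4} \right) \gamma \quad \text{on } S_{s - 2\delta}. $$

\partn{2} \emph{Iteration.}
Put $\delta_j := 2^{-j-2}(\sigma - \sigma')$, $s_0 := \sigma$, and $s_{j+1} := s_j - 2\delta_j$.
Then~$s_j$ decreases to~$\sigma'$.
Put $\eps_0 := \eps_*$ and $\eps_{j+1} := 6C_0\eps_j^2\delta_j^{-4}$.
The numbers $\kappa_j := C_0\eps_j\delta_j^{-4}$ satisfy $96\kappa_{j+1} = (96\kappa_j)^2$ and do not involve~$\gamma$.
Choose~$\eps_*$ so that $\sum_j \kappa_j \le 1/4$.

Part~1 can then be repeated indefinitely, and it yields maps $\Phi_j : S_{s_{j+1}} \to S_{s_j}$.
The compositions $\Phi_0 \circ \cdots \circ \Phi_j$ have derivative within~$1/2$ of~$1$.
They converge uniformly on~$S_{\sigma'}$ to a map $H : S_{\sigma'} \to S_\sigma$ with $|H' - 1| \le 1/2$.
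This map is injective, because the strip is convex.
The conjugacy equation holds on~$\R$ by passing to the limit, and hence on all of~$S_{\sigma'}$.
\end{proof}

\end{document}
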